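\documentclass[oneside,12pt,leqno]{amsart}
\usepackage{amssymb}
\swapnumbers
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{maintheo}[thm]{Main Theorem}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{anz}[thm]{Ansatz}
\theoremstyle{remark}
\newtheorem{remk}[thm]{Remark}
\numberwithin{equation}{section}
\renewcommand{\theenumi}{\roman{enumi}}
\newcommand{\ip}[1]{\langle#1\rangle}
\newcommand{\R}{{\mathbb R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\tens}{\otimes}
\newcommand{\Spin}{\mathrm{Spin}}
\newcommand{\tw}{\widetilde w}
\newcommand{\tB}{\widetilde B}
\newcommand{\hI}{{\widehat I}}
\newcommand{\cE}{\mathcal E}
\newcommand{\cL}{\mathcal L}
\newcommand{\cY}{\mathcal Y}
\begin{document}
\title[Kato inequalities and invariant norms]{Refined Kato inequalities
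and invariant norms in Riemannian geometry}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
The optimal Kato constants of Stein-Weiss operators are known as extrema over
exponentially large sets. We evaluate these extrema by a short recursion in
the conformal weights. We then show that the constants, although optimal for
the Euclidean norm, can be strictly lowered by using another invariant norm.
Under an explicit nondegeneracy condition, which always holds for twistor and
Cauchy-Riemann operators, we determine exactly when this is possible.
\end{abstract}
\maketitle

\section*{Introduction}

Let $E$ be an irreducible natural vector bundle over a Riemannian (spin)
manifold $M$. Away from its zeros, a solution $\xi$ of a natural injectively
elliptic first order system $P\xi=0$ satisfies a refined Kato inequality
\begin{equation}\label{kato}
\bigl|d|\xi|\bigr|\leq k_P|\nabla\xi|,\qquad k_P<1,
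\end{equation}
for reasons explained by Bourguignon~\cite{Bo}. In applications the constant
is converted into an exponent. For instance, if $\xi$ solves one of the
generalized Cauchy-Riemann systems of Stein and Weiss~\cite{SW} on $\R^n$, then
$|\xi|^p$ is subharmonic for $p\geq2-k_P^{-2}$.

Let $N$ be the number of components of $T^*M\tens E$ and let
$q=\lfloor(N-1)/2\rfloor$. The main theorem of Calderbank, Gauduchon and
Herzlich~\cite{CGH} expresses $k_P^2$ as the largest of $2^q$ rational
functions of the conformal weights. It is sharp outside one half-integral
case, and the maximum is located there for several families of operators.
Branson~\cite{Br} independently found the sharp constant in all cases, as an
extremum over the $\Spin(n-1)$-types of the fibre. Pilca~\cite{Pi} later
applied the computation of~\cite{CGH} to the classification of elliptic
operators. Cibotaru and Vieira~\cite{CV} proved versions of~\eqref{kato} for
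arbitrary sections. They asked whether their two-parameter inequality for
$d+d^*$ has analogues for other operators.

We go beyond these results in two ways. First, we carry out the maximization
for every bundle and every operator. The sharp constant is a sum of $q+1$
terms, produced from the conformal weights by a recursion with $q$ steps. Each
generalized gradient may be given its own coefficient, so we also obtain the
analogues asked for in~\cite{CV}.

Second, we show that the sharp constant can be beaten. Any smooth, strongly
convex, invariant norm $F$ on the fibre has a Kato inequality
\begin{equation}\label{katoF}
\bigl|d\,F(\xi)\bigr|\leq k_P(F)\,|\nabla\xi|_F,
\end{equation}
in which $\nabla\xi$ is measured by the Hessian of $\frac12F^2$ at $\xi$. This
reduces to~\eqref{kato} for the Euclidean norm, and it enters the Bochner
method in the same way. Suppose that the extremum defining $k_P$ is attained
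only once. We prove that:
\begin{itemize}
\item if $N\leq4$, then $k_P(F)\geq k_P$ for every $F$;
\item if $N\geq7$, then $k_P(F)<k_P$ for some $F$;
\item if $N=5$ or $6$, then $k_P(F)<k_P$ for some $F$, except precisely when
an explicit quadratic relation holds between four conformal weights.
\end{itemize}
In particular, for every Cauchy-Riemann system with $N\geq5$, a function
comparable to $|\xi|^p$ is subharmonic for some $p$ \emph{below} the sharp
exponent $2-k_P^{-2}$.

Two questions remain open. The gain is obtained by compactness, and we do not
compute $\inf_Fk_P(F)$. Also, when the extremum is attained more than once, our
criterion is only partial.

Section 1 sets up the two algebraic problems, and section 2 describes the
projections of a decomposable tensor. The recursion is given in section 3.
Section 4 treats the cases in which the Euclidean norm is optimal. The main
theorem is stated and proved in section 5 and applied in section 6. An
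appendix tabulates an example.

\section{Strategy}

We follow the notation of~\cite{CGH}. Let $n\geq3$ and let $V$ be an
irreducible unitary representation of $\Spin(n)$ with dominant weight
$\lambda\neq0$. We regard $V$ as a real Euclidean space; the results apply
equally to a real form of $V$. The bundle $E$ is associated to $V$, and
$\nabla$ is induced by a metric connection on $M$. The symmetric operator
\[
B(\alpha\tens v)=\sum_{\mu=1}^ne_\mu\tens d\lambda(e_\mu\wedge\alpha)v
\]
on $\R^n\tens V$ has distinct eigenvalues $w_1>\dots>w_N$, the \emph{conformal
weights}, with eigenprojections $\Pi_j$. Put $\tB=B+\frac{n-1}2$ and
$\tw_j=w_j+\frac{n-1}2$. On an irreducible component of $\R^n\tens V$, the
operator $2\tB$ is the Casimir number of that component minus the Casimir
number of $V$.

For $I\subset\{1,\dots,N\}$, with complement $\hI$, we write
$\Pi_I=\sum_{j\in I}\Pi_j$ and $P_I=\Pi_I\circ\nabla$. We fix the unit vector
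$e=e_n$. The following is a weighted form of the Ansatz of~\cite{CGH}.

\begin{anz}\label{ansatz}
Let $c_1,\dots,c_N\geq0$, not all zero, and put
\[
k(c)^2=\max_{|v|=1}\sum_jc_j|\Pi_j(e\tens v)|^2.
\]
If $P_j\xi=0$ whenever $c_j=0$, then away from the zeros of $\xi$,
\begin{equation}\label{weighted}
\bigl|d|\xi|\bigr|^2\leq k(c)^2\sum_{c_j>0}c_j^{-1}|P_j\xi|^2,
\end{equation}
and the constant is sharp.
\end{anz}

Indeed, in a frame where $d|\xi|$ points along $e$, its length is
$\sum_j\ip{P_j\xi,\Pi_j(e\tens v)}$ with $v=\xi/|\xi|$, and the Schwarz
inequality applies. Equality holds at the origin of $\R^n$ for the affine
section whose value is a maximizer $v$ and whose derivative is
$\sum c_j\Pi_j(e\tens v)$.

If all $c_j$ are positive, \eqref{weighted} holds for arbitrary sections. If
$c$ is the indicator function of $\hI$, then $k(c)$ is the sharp Kato constant
$k_I$ of $P_I$. The operator $P_I$ is (injectively) elliptic exactly when
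$k_I<1$.

\begin{defn}
A norm $F$ on $V$ is \emph{admissible} if it is $\Spin(n)$-invariant, smooth
away from $0$, and the Hessian $H_v$ of $\frac12F^2$ is positive definite at
each $v\neq0$. For $\Phi=\sum e_\mu\tens\Phi_\mu$ put
\[
|\Phi|_F^2=\sum_\mu H_v(\Phi_\mu,\Phi_\mu),\qquad
|dF_v(\Phi)|^2=\sum_\mu dF_v(\Phi_\mu)^2.
\]
We let $k_I(F)$ be the least constant such that
$|dF_v(\Phi)|\leq k_I(F)|\Phi|_F$ for all $v\neq0$ and $\Phi\in\ker\Pi_I$.
\end{defn}

Thus $k_I(F)$ is the sharp constant in~\eqref{katoF}. For $u=F(\xi)$ and
$p\neq0$, the chain rule gives
\begin{equation}\label{bochner}
-\tfrac1p\,d^*d(u^p)=u^{p-2}\bigl(|\nabla\xi|_F^2-(2-p)|du|^2
-H_\xi(\xi,\nabla^*\nabla\xi)\bigr).
\end{equation}
If $P_I\xi=0$, the first two terms have a nonnegative sum for
$p\geq2-k_I(F)^{-2}$. Non-Euclidean functions of a tensor have been used in the
Bochner method before, for instance the top eigenvalue of $W^+$ in~\cite{LB}.

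We shall first compute $k(c)$ and its maximizers. We then ask whether the
extremal derivative $\Pi_\hI(e\tens v)$ is tangent to the set of extremal
values $v$. If it is not, we bend the norm across that set.

\section{Representation theoretic background}

We use three known facts. Recall that $q=\lfloor(N-1)/2\rfloor$. Put
$\chi(z)=1$ for $N$ odd and $\chi(z)=z-\frac12$ for $N$ even.

The first fact is the formula for $|\Pi_j(e\tens v)|^2$
in~\cite[section 5]{CGH}. It says that for each unit $v$ there is a monic
polynomial $\varphi$ of degree $q$ with
\begin{equation}\label{cgh}
R(z):=\sum_j\frac{|\Pi_j(e\tens v)|^2}{z-\tw_j}
=\frac{\chi(z)\varphi(z^2)}{\prod_j(z-\tw_j)}.
\end{equation}

The second is the branching rule. Let $m=\lfloor n/2\rfloor$. Under the
stabilizer $\Spin(n-1)$ of $e$, the space $V$ is the multiplicity-free sum of
the types $\beta$ with $\beta_1-\lambda_1\in\mathbb Z$ and
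\begin{align*}
&\lambda_1\geq\beta_1\geq\lambda_2\geq\dots\geq\beta_{m-1}\geq|\lambda_m|
&&(n=2m),\\
&\lambda_1\geq\beta_1\geq\lambda_2\geq\dots\geq\lambda_m\geq|\beta_m|
&&(n=2m+1).
\end{align*}
Compare this with the list of conformal weights in~\cite[section 2]{CGH}.
Exactly $q$ of the numbers $|\beta_r|+\frac{n-1}2-r$ vary with $\beta$. We call
them $y_1>\dots>y_q$. They range independently, in integer steps, between
\[
a_i=\tw_{i+1}\qquad\text{and}\qquad b_i=-\tw_{N+1-i},
\]
with one modification: \emph{if $N$ is odd and $\lambda$ is properly
half-integral, we put $a_q=\frac12$} instead of $0$. We have
\begin{equation}\label{order}
\tw_1>b_1>a_1>b_2>a_2>\dots>b_q>a_q\geq0.
\end{equation}
Let $\cY$ be the resulting finite box of points $y$, and let $V_y$ be the sum
of the one or two types with coordinates $y$. The Casimir operator of
$\Spin(n-1)$ acts on $V_y$ by $\sum y_i^2$ plus a constant independent of $y$.

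For $\alpha\in\R^{n-1}=e^\perp$ put $X_\alpha=d\lambda(\alpha\wedge e)$. Write
$X_\mu=X_{e_\mu}$ and
\[
Xv=\sum_{\mu<n}e_\mu\tens X_\mu v=B(e\tens v).
\]
The third fact comes from the Gelfand-Tsetlin formulae~\cite{GT}. The
operators $X_\alpha$ map type $\beta$ into the sum of the types $\beta$ and
$\beta\pm\eps_r$, where $\eps_r$ is a coordinate vector. Moreover the component
of $X$ from $\beta$ to $\beta\pm\eps_r$ is nonzero whenever both occur in $V$.

Accordingly we split $X=\sum_\eta X^\eta$ on $V_y$, with the following labels:
\begin{itemize}
\item $\eta=-y_i$ for the part which raises $y_i$ by one, present if $y_i<b_i$;
\item $\eta=y_i$ for the part which lowers $y_i$ by one, present if $y_i>a_i$;
\item $\eta=\frac12$ for the part which preserves $y$, present if it is nonzero.
\end{itemize}
These labels are distinct. Formula~\eqref{pi} below is due to
Branson~\cite{Br} (see also~\cite{AB}). We derive it together with some further
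identities that we need.

\begin{prop}\label{arrow}
There are numbers $\rho_\eta>0$ such that, for all $v\in V_y$,
\begin{equation}\label{Beta}
X^*X^\eta v=\rho_\eta v,\qquad(\tB-\eta)X^\eta v=\rho_\eta\,e\tens v.
\end{equation}
We have $|\Pi_j(e\tens v)|^2=\pi_j(y)|v|^2$, where
\begin{equation}\label{pi}
\pi_j(y)=\frac{\chi(\tw_j)\prod_{i=1}^q(\tw_j^2-y_i^2)}
{\prod_{j'\neq j}(\tw_j-\tw_{j'})}.
\end{equation}
Let $\Sigma(y)=\{j:\pi_j(y)>0\}$. For $v\neq0$, the vectors $\Pi_j(e\tens v)$
with $j\in\Sigma(y)$ form a basis of the span of the orthogonal vectors
$e\tens v$ and $X^\eta v$. No $\tw_j$ with $j\in\Sigma(y)$ is a label.
\end{prop}

\begin{proof}
First let $v$ be a unit vector of a single type. The first identity
in~\eqref{Beta} is Schur's lemma, with $\rho_\eta=|X^\eta v|^2$.

On $(e\tens V)\oplus(\R^{n-1}\tens V)$, the operator $\tB$ has off-diagonal
blocks $X$ and $X^*$. Its diagonal blocks are $\frac{n-1}2$ and $\tB'+\frac12$,
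where $\tB'$ is the analogue of $\tB$ for $\Spin(n-1)$. The vector $X^\eta v$
lies in some $\R^{n-1}\tens V_{y'}$ and has the same type as $v$. So
$\tB'+\frac12$ acts on it by $\frac12(|y|^2-|y'|^2+1)=\eta$. This
proves~\eqref{Beta}.

It follows that
\[
(z-\tB)\Bigl(e\tens v+\sum_\eta\frac{X^\eta v}{z-\eta}\Bigr)
=\Bigl(z-\frac{n-1}2-\sum_\eta\frac{\rho_\eta}{z-\eta}\Bigr)e\tens v,
\]
and so the scalar on the right is $1/R(z)$. Hence $R$ vanishes at each label,
and the number of its poles exceeds the number of labels by one. The span of
$e\tens v$ and the $X^\eta v$ is $\tB$-invariant, so this gives the last two
assertions.

For each $i$, one of $\pm y_i$ is a label different from $\frac12$. Thus
$\varphi(y_i^2)=0$ by~\eqref{cgh}. The $y_i^2$ are distinct, which determines
$\varphi$ and proves~\eqref{pi}. In particular $R$, and with it each
$\rho_\eta$, depends only on $y$. Therefore everything extends to all
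$v\in V_y$.
\end{proof}

\section{Kato constants and conformal weights}

Fix $c$, and let $f(t)$ be $\sum_jc_j\pi_j$, regarded as a polynomial in the
variables $t_i=y_i^2$. Distinct spaces $V_y$ share no type, so
\begin{equation}\label{diag}
\sum_jc_j|\Pi_j(e\tens v)|^2=\sum_{y\in\cY}f(y_1^2,\dots,y_q^2)\,|v_y|^2,
\end{equation}
where $v_y$ is the component of $v$ in $V_y$. We must therefore maximize $f$.

\begin{defn}\label{rec}
Start from the $q$ numbers
\[
g_i=-\sum_{j=1}^Nc_j\,\frac{\chi(\tw_j)\prod_{l\neq i}(\tw_j^2-a_l^2)}
{\prod_{j'\neq j}(\tw_j-\tw_{j'})}.
\]
For $r=1,\dots,q$, choose an index $l=l_r$, not chosen before, for which $g_l$
is largest, and put $\gamma_r=g_l$. Then replace each $g_i$ not yet chosen by
\[
\gamma_r+\frac{b_l^2-a_i^2}{a_l^2-a_i^2}\,(g_i-\gamma_r).
\]
The \emph{degeneracy} $s$ is the number of $r$ with $\gamma_r=0$.
\end{defn}

\begin{thm}\label{explicit}
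For every $\lambda$ and $c$, the sharp constant in~\eqref{weighted} is given by
\begin{equation}\label{formula}
k(c)^2=\sum_{j=1}^Nc_j\pi_j(a)+\sum_{r=1}^q(b_{l_r}^2-a_{l_r}^2)\max(\gamma_r,0).
\end{equation}
A point $y\in\cY$ is maximizing if and only if $y_{l_r}=b_{l_r}$ whenever
$\gamma_r>0$, and $y_{l_r}=a_{l_r}$ whenever $\gamma_r<0$.
\end{thm}

\begin{proof}
By~\eqref{pi}, $f(t)=L\bigl(\prod_i(x-t_i)\bigr)$ for a linear functional $L$
on polynomials in $x$. The partial derivatives of $f$ therefore satisfy
\begin{equation}\label{partial}
f_i=-L\Bigl(\prod_{l\neq i}(x-t_l)\Bigr),\qquad
f_i-f_l=(t_l-t_i)\,L\Bigl(\prod_{i'\neq i,l}(x-t_{i'})\Bigr).
\end{equation}
We work on the product of the intervals $[a_i^2,b_i^2]$, which are disjoint
by~\eqref{order}. Changing $t_l$ from $a_l^2$ to $b_l^2$ leaves $f_l$
unchanged. It multiplies $f_i-f_l$ by the \emph{positive} number
$(b_l^2-t_i)/(a_l^2-t_i)$.

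Let $t^{(r)}$ be the vertex at which the coordinates $l_1,\dots,l_r$ are at
their upper ends and the others at their lower ends. By induction, after $r$
steps the remaining $g_i$ equal $f_i(t^{(r)})$.

We claim that at $t^{(r)}$, for $r\geq1$, we have $f_i\geq\gamma_r$ for the
chosen indices and $f_i\leq\gamma_r$ for the others. This implies
$\gamma_{r+1}\leq\gamma_r$. These same inequalities hold at $t^{(r-1)}$, by the
inductive hypothesis and the choice of $l_r$. Passing to $t^{(r)}$ preserves
the sign of each $f_i-f_{l_r}=f_i-\gamma_r$, which proves the claim.

Now let $r$ be the number of positive $\gamma$'s and put $t=t^{(r)}$. Then
$f(t)$ is the right hand side of~\eqref{formula}. At $t$ we have $f_i>0$ for
the chosen indices and $f_i\leq0$ for the others. A step with $\gamma=0$ does
not change the signs of the remaining $g_i$. So the indices with $f_i(t)=0$ are
exactly the $l_{r'}$ with $\gamma_{r'}=0$.

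For any other point $t'$, interpolate $\prod(x-t_i')-\prod(x-t_i)$ at the nodes
$t_i$ and apply $L$. This gives
\[
f(t')-f(t)=\sum_if_i(t)\,(t_i'-t_i)\prod_{l\neq i}\frac{t_i-t_l'}{t_i-t_l}.
\]
The products are positive, so every term is nonpositive. The sum vanishes
exactly when $t_i'=t_i$ for all $i$ with $f_i(t)\neq0$.
\end{proof}

The recursion is an instance of the parametric simplex method~\cite{GS}. What
is special here is that no coordinate ever moves back.

\begin{remk}
A short fixed list of vertices cannot replace the recursion. Let $q=2r+1$ and
$N=2q+1$. Let $I$ be the union of the pairs $\{i+1,N+1-i\}$ with $i$ odd. Any
positive integers satisfying~\eqref{order} arise from some $n$ and $\lambda$.
For a large integer $T$ take $\tw_1=T^3$ and $b_i=a_i+1$. Put
$a_i=(q+1-i)T^2$ for $i$ odd. For $i$ even, choose either $a_i=a_{i-1}-T$ or
$a_i=a_{i+1}+T$.

At every vertex, each pair has exactly one nonzero $\pi_j$, equal to
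$T^{-3}(1+o(1))$. For $i$ even, $f_i=\sum_{j\in I}\pi_j/(\tw_j^2-t_i)$. The
nearest pair contributes a term of order $T^{-6}$, and the others contribute
$O(T^{-7})$. Hence a maximizer has $y_i=b_i$ for the first choice and $y_i=a_i$
for the second. So this one set $I$ requires at least $2^r$ vertices.
\end{remk}

\section{Invariant norms with $N\leq4$}

From now on $P_I$ is elliptic, $\hI$ is nonempty, and $c$ is the indicator
function of $\hI$. Thus $0<k_I<1$. Let $U$ be the sum of the spaces $V_y$ with
$y$ maximizing.

Call the index $l_r$ \emph{rigid} if $\gamma_r\neq0$. There are $q-s$ rigid
indices. All maximizing points have the same rigid coordinates, and these lie
at ends of their intervals.

For $y$ maximizing and $v\in V_y$, Proposition~\ref{arrow} gives
\begin{equation}\label{Phi}
\Pi_\hI(e\tens v)=k_I^2\,e\tens v+\sum_\eta\theta_\eta X^\eta v,\qquad
\theta_\eta=\sum_{j\in\Sigma(y)\setminus I}\frac{\pi_j(y)}{\tw_j-\eta}.
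\end{equation}
The coefficients are found by pairing with $X^\eta v$ and using~\eqref{Beta}.
If $y_i$ is at an end of its interval, exactly one label belongs to $i$. We
then write $X^i$ and $\theta_i$ for the corresponding operator and coefficient.

\begin{prop}\label{nogain}
Suppose that $\theta_1=\dots=\theta_q$ at some maximizing vertex $y$. Then
$k_I(F)\geq k_I$ for every admissible norm $F$. In particular this holds
whenever $N\leq4$.
\end{prop}

\begin{proof}
Let $v$ maximize $F$ on the unit sphere of $V_y$, and scale $F$ so that
$F(v)=1$. Then $H_v(u,u)\leq|u|^2$ for $u\in V_y$. Differentiating the
invariance of $F^2$ gives
\begin{equation}\label{inv}
H_v(X_\mu v,u)=-dF_v(X_\mu u)\qquad\text{for all }u\in V.
\end{equation}

Let $\Phi=\Pi_\hI(e\tens v)$, and let $\theta$ be the common value of the
$\theta_i$ (zero if $q=0$). Then $\Phi_n=k_I^2v$. For $\mu<n$ we have
$\Phi_\mu=\theta X_\mu v+u_\mu$ with $u_\mu\in V_y$, and $\sum e_\mu\tens u_\mu$
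is a multiple of $X^{1/2}v$ (zero if that label is absent). By~\eqref{inv},
\[
\sum_{\mu<n}H_v(\Phi_\mu,\Phi_\mu)=-dF_v(v')+\sum_{\mu<n}H_v(u_\mu,u_\mu),
\quad v'=\theta\sum_{\mu<n}X_\mu(\theta X_\mu v+2u_\mu).
\]
By~\eqref{Beta}, $v'$ is a real multiple of $v$. So the first term on the right
is the same as for the Euclidean norm, and the second is no larger. Hence
$|\Phi|_F\leq|\Phi|=k_I$, while $|dF_v(\Phi)|\geq dF_v(\Phi_n)=k_I^2$.

If $N\leq4$ then $q\leq1$, and the hypothesis is vacuous.
\end{proof}

\section{Refined Kato inequalities for invariant norms}

We call $P_I$ \emph{exceptional} if $q=2$, $s=0$, and at the maximizing point
$y$ the sets $\Sigma(y)\cap I$ and $\Sigma(y)\setminus I$ each have two
elements and satisfy
\[
\prod_{j\in\Sigma(y)\cap I}\bigl(\tw_j-\tfrac12\bigr)
=\prod_{j\in\Sigma(y)\setminus I}\bigl(\tw_j-\tfrac12\bigr).
\]

\begin{maintheo}\label{main}
Let $P_I\neq\nabla$ be an elliptic operator, and let $s$ be its degeneracy.
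\begin{enumerate}
\item The sharp Kato constant $k_I$ for the Euclidean norm is given
by~\eqref{formula}, with $c$ the indicator function of $\hI$.
\item Suppose that $q\geq3s+3$, or that $q=2$, $s=0$ and $P_I$ is not
exceptional. Then there are admissible norms $F$, arbitrarily close to the
Euclidean norm, with
\[
k_I(F)<k_I.
\]
\item If $q\leq1$, or if $P_I$ is exceptional, then $k_I(F)\geq k_I$ for every
admissible norm $F$.
\end{enumerate}
Thus when $s=0$, the constant $k_I$ can be lowered if and only if $N\geq5$ and
$P_I$ is not exceptional.
\end{maintheo}

The proof rests on three lemmas. The first decides when the coefficients
in~\eqref{Phi} coincide.

\begin{lemma}\label{theta}
Under the hypotheses of \textup{(ii)}, at each maximizing $y$ there are rigid
indices $i,l$ with $\theta_i\neq\theta_l$. If $P_I$ is exceptional, then
$\theta_1=\theta_2$.
\end{lemma}

\begin{proof}
Fix a nonzero $v\in V_y$. Identify a function $\phi$ on
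$\{\tw_j:j\in\Sigma(y)\}$ with the vector $\sum\phi(\tw_j)\Pi_j(e\tens v)$. By
Proposition~\ref{arrow}, the vectors $e\tens v$, $Xv$ and $X^\eta v$ correspond
to $1$, $z-\frac{n-1}2$ and $\rho_\eta/(z-\eta)$. The vector~\eqref{Phi}
corresponds to the indicator function of $\hI$. This function takes both values
$0$ and $1$, since $0<k_I<1$.

Let $\tau\leq2s+1$ be the number of labels which do not belong to rigid
indices. Then $|\Sigma(y)|=1+\tau+q-s$. The rigid $\theta_i$ all equal $\theta$
if and only if the indicator function has the form
\begin{equation}\label{rational}
A+\theta z+\sum_\eta\frac{A_\eta}{z-\eta},
\end{equation}
where the sum is over those $\tau$ labels. A nonconstant function of this form
takes each value at most $\tau+1$ times. So equality of the rigid $\theta_i$
forces $|\Sigma(y)|\leq2\tau+2$, that is, $q-s\leq\tau+1$. This gives
$q\leq3s+2$.

Suppose now that $q=2$ and $s=0$. If $\theta_1=\theta_2$, the same inequality
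forces $\tau=1$ and $|\Sigma(y)|=4$, and each value is taken twice. In the
variable $x=z-\frac12$, the function~\eqref{rational} is $A'+\theta x+C/x$. It
agrees at $x\neq x'$ exactly when $\theta xx'=C$. Hence $\theta\neq0$, and
$P_I$ is exceptional.

Conversely, let $P_I$ be exceptional, with common product $C$. Then
$|\Sigma(y)|=4$, so $\frac12$ is a label. The function $x+C/x$ is constant on
each of the two pairs, with different values. The indicator function therefore
has the form~\eqref{rational}.
\end{proof}

\begin{lemma}\label{kernels}
Let $y$ be maximizing, let $i\neq l$ be rigid, and let $0\neq v\in V_y$. Put
$K_i=\{\alpha\in\R^{n-1}:X^i_\alpha v=0\}$, and define $K_l$ likewise. Then
$K_i+K_l\neq\R^{n-1}$.
\end{lemma}

\begin{proof}
Extend $X^i$ and $X^l$ to all of $V$ as the parts of $X$ which shift $y$ by the
same steps. The bilinear maps
\[
S_1(\alpha,\alpha')=X^l_\alpha X^i_{\alpha'}v,\qquad
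S_2(\alpha,\alpha')=X^i_\alpha X^l_{\alpha'}v
\]
take values in the same space $V_{y''}$. Both are nonzero, because all the
$\rho_\eta$ are positive.

The $V_{y''}$-component of $X_\alpha X_{\alpha'}v$ is
$(S_1+S_2)(\alpha,\alpha')$. The commutator $[X_\alpha,X_{\alpha'}]$ comes from
$\mathfrak{so}(n-1)$ and preserves $V_y$. Therefore
\begin{equation}\label{sym}
S_1+S_2\quad\text{is symmetric.}
\end{equation}

Next let $\Omega=-\sum_{\mu<n}X_\mu^2$. This is the difference of the Casimir
operators of $\Spin(n)$ and $\Spin(n-1)$, so it acts on $V_y$ by
$\omega(y)=\mathrm{const}-|y|^2$. For $\mu\neq1$ we have
$[X_1,[X_1,X_\mu]]=-X_\mu$, and hence
\[
[X_1,[X_1,\Omega]]+2X_1^2=-2\Omega-2\sum_{\mu<n}[X_1,X_\mu]^2.
\]
The right hand side preserves $V_y$. By rotation, so does
$[X_\alpha,[X_\alpha,\Omega]]+2X_\alpha^2$ for every $\alpha$.

Let $\omega_i$ and $\omega_l$ be the values of $\omega$ at the two intermediate
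points between $y$ and $y''$. Then $\omega(y)+\omega(y'')=\omega_i+\omega_l$.
Put $\kappa=\omega_l-\omega_i$. Taking the $V_{y''}$-component gives
$\bigl(\kappa(S_1-S_2)+2(S_1+S_2)\bigr)(\alpha,\alpha)=0$, that is,
\begin{equation}\label{skew}
(2+\kappa)S_1+(2-\kappa)S_2\quad\text{is skew.}
\end{equation}

Suppose that $K_i+K_l=\R^{n-1}$. Exchanging $i$ and $l$ if necessary, we may
assume that $\kappa\neq2$. By definition $S_1(\cdot,K_i)=0$ and
$S_2(\cdot,K_l)=0$. On $K_i\times K_i$ the map $S_2$ is then both symmetric and
skew, so it vanishes there. For $\alpha\in K_i$ and $\alpha'\in K_l$,
\eqref{sym} and~\eqref{skew} read
\[
S_1(\alpha,\alpha')=S_2(\alpha',\alpha),\qquad
(2+\kappa)S_1(\alpha,\alpha')+(2-\kappa)S_2(\alpha',\alpha)=0.
\]
So $S_2$ also vanishes on $K_l\times K_i$. Thus $S_2=0$, a contradiction.
\end{proof}

For $v\in U$ put
$\mathcal T_v=U+d\lambda(\mathfrak{so}(n))v=U+\{X_\alpha v:\alpha\in\R^{n-1}\}$.
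This plays the role of the tangent space to the set $\Spin(n)\cdot U$ of
extremal values, which may be singular.

\begin{lemma}\label{transverse}
Under the hypotheses of \textup{(ii)}, let $0\neq v\in U$ and
$\Phi=\Pi_\hI(e\tens v)$. Then $\Phi_\mu\notin\mathcal T_v$ for some $\mu<n$.
\end{lemma}

\begin{proof}
Choose $y$ with $v_y\neq0$, and choose $i,l$ by Lemma~\ref{theta}. Form $K_i$
and $K_l$ from $v_y$. Suppose that $\Phi_\mu-X_\alpha v\in U$.

The neighbour of $y$ in the direction $i$ is not maximizing, and $y$ is the
only maximizing point adjacent to it. By~\eqref{Phi}, the component of
$\Phi_\mu-X_\alpha v$ there is $\theta_iX^i_\mu v_y-X^i_\alpha v_y$. Hence
$\theta_ie_\mu-\alpha\in K_i$, and similarly $\theta_le_\mu-\alpha\in K_l$.
Subtracting gives $e_\mu\in K_i+K_l$. By Lemma~\ref{kernels} this cannot hold
for all $\mu<n$.
\end{proof}

\begin{proof}[Proof of the Main Theorem]
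Part (i) is Theorem~\ref{explicit}. Part (iii) follows from
Proposition~\ref{nogain} and Lemma~\ref{theta}. We prove (ii).

Let $\mathcal S$ be the compact set of pairs $(v,\Phi)$ of unit vectors with
$\Phi\in\ker\Pi_I$. For an admissible norm $F$, consider on $\mathcal S$ the
function
\[
D_F=k_I^2|\Phi|_F^2-|dF_v(\Phi)|^2.
\]
It suffices to make $D_F$ everywhere positive. For the Euclidean norm we get a
function $D_0\geq0$; let $\cE$ be its zero set. By the equality case of
Ansatz~\ref{ansatz} and by~\eqref{diag}, each point of $\cE$ can be rotated so
that
\begin{equation}\label{normal}
v\in U,\qquad\Phi=k_I^{-1}\Pi_\hI(e\tens v).
\end{equation}

Let $h$ be even, invariant, homogeneous of degree two and smooth away from
$0$. For small $\eps$, the formula $F^2=|v|^2+\eps h$ defines an admissible
norm. Uniformly on $\mathcal S$ we have $D_F=D_0+\eps\,\cL h+O(\eps^2)$, where
\[
\cL h=\sum_\mu\Bigl(\tfrac12k_I^2\,D^2h_v(\Phi_\mu,\Phi_\mu)
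-\ip{v,\Phi_\mu}\,dh_v(\Phi_\mu)+\ip{v,\Phi_\mu}^2h(v)\Bigr).
\]
Suppose that $\cL h>0$ on $\cE$. Then $\cL h$ has a positive lower bound on a
neighbourhood of $\cE$, and $D_0$ has one outside it. So $D_F>0$ for all small
$\eps>0$. It remains to find such an $h$.

For $v\in V$ let $Q_v$ be the nonnegative quadratic form on $\R^n$ given by
\[
Q_v(\alpha)=k_I^2|\alpha|^2|v|^2-|\Pi_\hI(\alpha\tens v)|^2.
\]
By~\eqref{diag}, $Q_v(e)$ vanishes for $v\in U$, and
$Q_v(e)\geq\delta\operatorname{dist}(v,U)^2$ for some $\delta>0$. For
$r=1,\dots,n$ put
\[
h_r(v)=|v|^{2-2r}\sigma_r(Q_v),\qquad
\cE_r=\{(v,\Phi)\in\cE:\operatorname{rank}Q_v<r\},
\]
where $\sigma_r$ is the $r$th elementary symmetric function of the
eigenvalues. The sets $\cE_r$ are compact and increase to $\cE_n=\cE$. Put
$\cE_0=\emptyset$. The function $h_r$ is nonnegative and vanishes on $\cE_r$,
so on that set
\[
\cL h_r=\tfrac12k_I^2\sum_\mu D^2h_r(\Phi_\mu,\Phi_\mu)\geq0.
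\]

We claim that $\cL h_r>0$ on $\cE_r\setminus\cE_{r-1}$. Take a point of this
set in the form~\eqref{normal}, and let $u\in V$ satisfy $D^2h_r(u,u)=0$ at
$v$. Then $\sigma_r(Q_{v+tu})=o(t^2)$. The $r-1$ largest eigenvalues of
$Q_{v+tu}$ stay away from zero, and none is negative. So all the others are
$o(t^2)$.

The spectral projection for these small eigenvalues is smooth in $t$. Applying
it to $e$ and normalizing gives a smooth unit vector $e(t)$ with $e(0)=e$ and
$Q_{v+tu}(e(t))=o(t^2)$. Choose a smooth path $A(t)$ in $\Spin(n)$ with
$A(0)=1$ and $A(t)e(t)=e$. By equivariance,
\[
\operatorname{dist}\bigl(A(t)(v+tu),U\bigr)=o(t).
\]
Differentiating at $t=0$ gives $u\in\mathcal T_v$. By Lemma~\ref{transverse},
some $\Phi_\mu$ lies outside $\mathcal T_v$, and the claim follows.

Finally, suppose that $\cL h>0$ on $\cE_{r-1}$. The part of $\cE_r$ where
$\cL h\leq0$ is compact and disjoint from $\cE_{r-1}$, so $\cL h_r$ has a
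positive lower bound there. Hence $\cL(h+Ch_r)>0$ on $\cE_r$ for large $C$.
Starting from $h=0$, we obtain after $n$ steps a function $h=\sum C_rh_r$ with
$\cL h>0$ on $\cE$.
\end{proof}

\begin{remk}
Exceptional operators exist, so the condition $N\geq5$ alone is not enough.
Take $n=6$, $\lambda=(6,3,2)$ and $\hI=\{2,5\}$. The numbers $\tw_j-\frac12$
are $8,4,2,-2,-4,-8$. Both $\pi_2$ and $\pi_5$ have their unique maximum at
$y=(b_1,a_2)$. There $\Sigma(y)=\{1,2,4,5\}$, and $8\cdot(-2)=4\cdot(-4)$.

The cases which the theorem leaves undecided are those with $s\geq1$ and
$2\leq q\leq3s+2$.
\end{remk}

Lemma~\ref{transverse} also shows that the Euclidean inequality, although sharp
at a point, is not attained on open sets.

\begin{cor}
Under the hypotheses of \textup{(ii)}, let $\xi$ be a nonvanishing solution of
$P_I\xi=0$ with $\bigl|d|\xi|\bigr|=k_I|\nabla\xi|$ on an open set. Then $\xi$
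is parallel there.
\end{cor}

\begin{proof}
Near a point where $\nabla\xi\neq0$, choose a frame whose last vector points
along $d|\xi|$. In this frame $\xi$ takes values in $U$, so each
$\nabla_\mu\xi$ lies in $\mathcal T_\xi$. But $\nabla\xi$ is a nonzero multiple
of $\Pi_\hI(e\tens\xi)$, contrary to Lemma~\ref{transverse}.
\end{proof}

\section{Twistor and Cauchy-Riemann operators}

For the most familiar operators no nondegeneracy hypothesis is needed. The next
result covers the twistor operator $P_1$, the elliptic gradients of Dirac and
Rarita-Schwinger type, and the Cauchy-Riemann operator $P_{\{2,\dots,N\}}$.

\begin{thm}\label{single}
Let $P_I$ be elliptic, and suppose that $I$ or $\hI$ has one element. Then
$k_I(F)<k_I$ for some admissible norm $F$ if and only if $N\geq5$.
\end{thm}

\begin{proof}
Let $j$ be that element. By~\eqref{pi}, $\pi_j$ is a positive multiple of
$\prod_i|\tw_j^2-y_i^2|$, and each factor is strictly monotone on $[a_i,b_i]$.
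So $\pi_j$ has a unique maximum point. If $P_j$ is elliptic, no factor
vanishes, and the minimum point is unique too. Hence $s=0$ by
Theorem~\ref{explicit}. The operator is not exceptional, since that requires
two elements in both $I$ and $\hI$.
\end{proof}

\begin{cor}
Let $N\geq5$, let $I=\{2,\dots,N\}$, and put $p_0=2-1/\pi_1(a)$. There are an
admissible norm $F$ and a number $p_1<p_0$ with the following property. For
every nonzero $p\geq p_1$ and every solution of $P_I\xi=0$ on an open subset of
$\R^n$, the function $F(\xi)^p/p$ is subharmonic where $\xi\neq0$. For the
Euclidean norm this fails for every nonzero $p<p_0$.
\end{cor}

\begin{proof}
Here $k_I^2=\pi_1(a)$, by~\eqref{order} and~\eqref{pi}. The solutions have
harmonic components~\cite{SW}, so the last term in~\eqref{bochner} vanishes.
Take $F$ from Theorem~\ref{single} and put $p_1=2-k_I(F)^{-2}$. The final
assertion follows by applying~\eqref{bochner} to an affine solution which
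attains equality in~\eqref{kato} at a point.
\end{proof}

For $n\geq5$ this applies, for example, to the weights $(2,1,0,\dots)$ and
$(3,2,0,\dots)$. They describe the first derivatives of closed and coclosed
$2$-forms and of linearized Ricci-flat curvature tensors.

\begin{remk}
For the twistor operator the possible gain is easily bounded. If $v\in V_y$,
then $\Phi=w_1\,e\tens v-Xv$ lies in $\ker\Pi_1$. Normalize $F(v)=1$.
By~\eqref{inv}, $|\Phi|_F^2=w_1^2+\omega(y)$ and $|dF_v(\Phi)|=w_1$. For
$\lambda=(2,1,0,\dots)$ and $n\geq5$ we have $w_1=2$, $\omega(b)=3$ and
$\pi_1(b)=\frac38$. Therefore
\[
\frac47\leq\inf_Fk_{\{1\}}(F)^2<k_{\{1\}}^2=\frac58.
\]
\end{remk}

\section*{Appendix: The weight $(2,1,0)$ in dimension $7$}

Here $\tw=(5,3,1,-2,-4)$, so that $a=(3,1)$ and $b=(4,2)$. The table shows the
recursion for the three minimal elliptic operators, for the Cauchy-Riemann
operator, and for an operator outside the explicit families of~\cite{CGH}. In
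each row $s=0$ and $|\Sigma(y)|=3$, so each constant can be lowered by a change
of norm.

\medskip
\begin{center}
\renewcommand{\arraystretch}{1.2}
\begin{tabular}{|c|c|c|c|c|c|}
\hline
$I$&$\sum_{j\in\hI}\pi_j(a)$&$(l_1,l_2)$&$\gamma_1$&$\gamma_2$&$k_I^2$\\
\hline
$\{1\}$&$5/21$&$(1,2)$&$1/21$&$1/56$&$5/8$\\
$\{2,5\}$&$5/6$&$(2,1)$&$1/90$&$-1/60$&$13/15$\\
$\{3,4\}$&$13/14$&$(1,2)$&$-1/70$&$-19/280$&$13/14$\\
$\{2,3,4,5\}$&$16/21$&$(2,1)$&$-2/63$&$-1/24$&$16/21$\\
$\{1,3\}$&$5/21$&$(1,2)$&$1/21$&$-3/28$&$4/7$\\
\hline
\end{tabular}
\end{center}

\begin{thebibliography}{99}
\bibitem{AB} I. Avramidi and T. Branson, \emph{A discrete leading symbol and
spectral asymptotics for natural differential operators}, J. Funct. Anal.
\textbf{190} (2002), 292--337.
\bibitem{Bo} J.-P. Bourguignon, \emph{The ``magic'' of Weitzenb\"ock formulas},
in: Variational methods (Paris, 1988), Birkh\"auser, 1990.
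\bibitem{Br} T. Branson, \emph{Kato constants in Riemannian geometry}, Math.
Res. Lett. \textbf{7} (2000), 245--261.
\bibitem{CGH} D. M. J. Calderbank, P. Gauduchon and M. Herzlich, \emph{Refined
Kato inequalities and conformal weights in Riemannian geometry}, J. Funct.
Anal. \textbf{173} (2000), 214--255.
\bibitem{CV} D. Cibotaru and M. Vieira, \emph{Extended Kato inequalities for
conformal operators}, arXiv:2410.15520.
\bibitem{GS} S. Gass and T. Saaty, \emph{The computational algorithm for the
parametric objective function}, Naval Res. Logist. Quart. \textbf{2} (1955),
39--45.
\bibitem{GT} I. M. Gelfand and M. L. Tsetlin, \emph{Finite-dimensional
representations of groups of orthogonal matrices}, Dokl. Akad. Nauk SSSR
\textbf{71} (1950), 1017--1020.
\bibitem{LB} C. LeBrun, \emph{Einstein manifolds, self-dual Weyl curvature, and
conformally K\"ahler geometry}, Math. Res. Lett. \textbf{28} (2021), 127--144.
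\bibitem{Pi} M. Pilca, \emph{A new proof of Branson's classification of
elliptic generalized gradients}, arXiv:1003.1451.
\bibitem{SW} E. M. Stein and G. Weiss, \emph{Generalization of the
Cauchy-Riemann equations and representations of the rotation group}, Amer. J.
Math. \textbf{90} (1968), 163--196.
\end{thebibliography}
\end{document}
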